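\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\xt}{{}^t}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Lagrangian fibrations as limits of compact amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We embed a polarized K\"ahler manifold into projective spaces by orthonormal
bases of holomorphic sections, and compose with the moment maps of the
standard torus actions. We prove that every Lagrangian fibration, with
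arbitrary singular fibers, is a Gromov-Hausdorff limit of such maps. We also
give a necessary and sufficient condition for a continuous map with connected
fibers to be such a limit. For theta functions on an abelian variety we show
that the convergence is exponentially fast, and we find the exact exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to decide which fibrations of a projective manifold
can be recovered from its projective embeddings.

Let $(X,\omega)$ be a compact K\"ahler manifold with a prequantum bundle $L$.
For large $k$, a basis of $H^0(X,L^k)$ gives an embedding $\iota_k$ into a
projective space. Let $\mu_k$ be the moment map of the standard torus action
on that space, and put
\[
  \pi_k=\mu_k\circ\iota_k : X\longrightarrow B_k .
\]
The image $B_k$ is called a compact amoeba. It depends strongly on the basis.

For a toric manifold and its monomials, $\pi_k$ has the same fibers as the
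moment map of $X$. Nohara \cite{N1,N2} treated a flat principally polarized
abelian variety with its basis of theta functions. He showed that $\pi_k$
converges to the linear Lagrangian fibration in the Gromov-Hausdorff sense,
with error $O(k^{-1/2})$. In \cite{N3} he extended this to flat Kummer
orbifolds, with error $O(\sqrt{\log k/k})$. These proofs use explicit formulas
for the sections, and we know of no further cases in the literature. Roughly,
our main theorem says the following.

\begin{thm}\label{rough}
Every Lagrangian fibration $\pi:X\to B$ is the limit of the maps
$\pi_k:X\to B_k$ defined by suitable orthonormal bases of $H^0(X,L^k)$.
\end{thm}

The K\"ahler metric and the singular fibers are arbitrary, and $\pi$ need only
be continuous along the singular fibers. In particular the theorem covers
special Lagrangian fibrations of Ricci-flat polarized K3 surfaces. Section 3
contains the precise statement, together with a criterion that settles the
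question for all continuous maps with connected fibers. For example, a
Riemannian submersion with connected fibers of half dimension is a limit if
and only if it is Lagrangian.

For the theta functions themselves we find the true rate.

\begin{thm}\label{rough2}
In the setting of \cite{N1}, the error in the convergence $\pi_k\to\pi$ is
$\exp(-\kappa k+O(\log k))$, where
$\kappa=\frac{\pi}{4}\min(\lambda^2,2\lambda_*^2)$, and $\lambda,\lambda_*$ are
the lengths of the shortest closed geodesics of the base and of a fiber.
\end{thm}

For these embeddings, the convergence of the K\"ahler metrics was studied by
Wang and Yu \cite{WY}, and its exponential rate can be read from Sun's formula
\cite{Su} for the Bergman kernel. Theorem \ref{rough2} concerns the amoebas.
Limits of compact amoebas under a different process, the degeneration of toric
K\"ahler structures, are studied in \cite{BFMN}.

Theorem \ref{rough} comes from a flexibility result. The metric of the amoeba
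pulls back to a quadratic form $q_k\ge0$ on $X$, and $q_k(v)+q_k(Jv)$ is the
pulled back Fubini-Study metric. This identity is familiar in quantum
estimation, where $q_k$ is the Fisher information of a measurement
(cf.\ \cite{FKM,GM}). We show that asymptotically it is the only constraint.
To do so we split $H^0(X,L^k)$ into subspaces that are equally visible from
almost every point, and use different local real polarizations in different
subspaces. The splitting uses the fact that exponentials of non-commuting
observables can commute, an idea due to Zak \cite{Za} and to Aharonov,
Pendleton and Petersen \cite{APP}. Toeplitz operators at the scale that we need
were studied by Zelditch and Zhou \cite{ZZ}.

The bases in Theorem \ref{rough} are not canonical. We do not prove that they
can be taken to be the Bohr-Sommerfeld sections of \cite[Section 7]{N1}, and we
obtain no rate in this generality. Since our $X$ is smooth, \cite{N3} is not a
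special case.

Section 2 collects facts on Bergman kernels and amoebas. Theorem \ref{rough}
and the criterion are proved in Section 3, and Theorem \ref{rough2} in
Section 4.

\section{Basic facts on Bergman kernels and amoebas}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of complex
dimension $n\ge1$, with complex structure $J$, metric $g$ and distance $d$. We
fix a holomorphic Hermitian line bundle $L$ with first Chern form $\omega$. The
space $\Hk=H^0(X,L^k)$ carries the $L^2$-inner product, linear in the first
variable. Let $\Pi_k$ denote the orthogonal projection onto $\Hk$, and also its
kernel. We write $T(f)=\Pi_kf$ for the Toeplitz operator of a function $f$.
Put $\omega_k=\frac1k\iota_k^*\omega_{\mathrm{FS}}$, with associated metric
$g_k$.

\subsection{Bergman kernels and Toeplitz operators}

We use the following known results.

\begin{thm}\label{known}
\begin{enumerate}
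\item {\rm\cite{T,Zel}} For orthonormal bases, $\omega_k\to\omega$ in $C^\infty$.
\item {\rm\cite[Theorem 0.1]{MM2}} There are $C,c>0$ with
$|\Pi_k(x,y)|\le Ck^ne^{-c\sqrt k\,d(x,y)}$ for large $k$.
\item {\rm\cite{BSZ}, \cite[Theorem 4.18]{DLM}} In normal coordinates at $x$,
with $L$ trivialized by radial parallel transport,
\[
 k^{-n}\Pi_k\bigl(z/\sqrt k,w/\sqrt k\bigr)\longrightarrow
 \exp\pi\bigl(z\cdot\bar w-\tfrac12|z|^2-\tfrac12|w|^2\bigr)
\]
in $C^\infty_{\mathrm{loc}}$, uniformly in $x$.
\item {\rm\cite{BMS}, \cite[Chapter 7]{MM1}} For smooth $f,u$, in operator norm,
\begin{align*}
 T(f)T(u)&=T(fu)+O(k^{-1}),\\
 4\pi k\,[T(f),T(u)]&=\ii\,T(\{f,u\})+O(k^{-1}).
\end{align*}
Here $\{\,,\}$ is the Poisson bracket, normalized by a suitable non-zero real
constant.
\end{enumerate}
\end{thm}

For a real smooth function $f$ and $x\in X$, put
\[
 \hat f=2\sqrt{\pi k}\,T(f),\qquad \hat f_x=\hat f-2\sqrt{\pi k}\,f(x).
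\]
By $o(1)$ we mean a number, vector or operator whose norm tends to $0$ as
$k\to\infty$. The convergence is uniform in the point and in tangent vectors of
length at most $1$, all other data being fixed.

\begin{lem}\label{weyl}
Let $f,u$ be real and smooth, $\chi$ continuous, and $r,s\in\R$. Then
\begin{enumerate}
\item $[e^{\ii r\hat f},T(\chi)]=o(1)$,
\item $[e^{\ii r\hat f},\hat u]=-r\,T(\{f,u\})\,e^{\ii r\hat f}+o(1)$,
\item $e^{\ii r\hat f}e^{\ii s\hat u}
 =T(e^{-\ii rs\{f,u\}})\,e^{\ii s\hat u}e^{\ii r\hat f}+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For smooth $\chi$ we have $[\hat f,T(\chi)]=O(k^{-1/2})$. This gives (1),
locally uniformly in $r$. The continuous case follows from
$\|T(\chi)\|\le\sup|\chi|$. Differentiating in $r$ and using
$[\hat f,\hat u]=\ii\,T(\{f,u\})+o(1)$, we get
\[
 e^{\ii r\hat f}\,\hat u\,e^{-\ii r\hat f}=\hat u-rT(\{f,u\})+o(1),
\]
which is (2). For (3), exponentiate this identity. Use
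$e^{\ii T(\chi)}=T(e^{\ii\chi})+o(1)$ and, for Hermitian $A$ and $A'$,
\[
 \|e^{\ii A}-e^{\ii A'}\|\le\|A-A'\|,\qquad
 \|e^{\ii(A+A')}-e^{\ii A}e^{\ii A'}\|\le\|[A,A']\|. \qedhere
\]
\end{proof}

\subsection{Coherent states}

After choosing a local unitary frame of $L$, let
$e_x=\Pi_k(\cdot,x)/\Pi_k(x,x)^{1/2}$. This is a unit vector of $\Hk$. For
$v\in T_xX$, let $\dot e_v$ be the component of
$(\pi k)^{-1/2}\partial_ve_x$ orthogonal to $e_x$. The map $x\mapsto[e_x]$ is
the complex conjugate of the embedding by an orthonormal basis. Hence
\begin{equation}\label{edot}
 \|\dot e_v\|^2=g_k(v,v),\qquad \dot e_{Jv}=-\ii\,\dot e_v .
\end{equation}

\begin{lem}\label{coh}
Let $f,u$ be real and smooth, and let $\chi$ be continuous. Then
\begin{enumerate}
\item $T(\chi)\dot e_v=\chi(x)\dot e_v+o(1)$,
\item $\hat f_xe_x=\dot e_{\nabla f(x)}+o(1)$,
\item $\|\hat f_x\hat u_xe_x\|$ is bounded uniformly in $x$ and $k$.
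\end{enumerate}
\end{lem}

\begin{proof}
Rescale sections at $x$ by $\psi\mapsto k^{-n/2}\psi(z/\sqrt k)$, and put
$G=e^{-\pi|z|^2/2}$. By Theorem \ref{known} (3), $e_x\to G$ and
$\dot e_v\to\sqrt\pi\,(z\cdot\bar v)G$ locally uniformly. The norms converge
too, by \eqref{edot}. So the convergence holds in $L^2$ and no mass escapes.
This proves (1).

Let $a=\nabla f(x)$. The rescaled section $2\sqrt{\pi k}(f-f(x))e_x$ tends to
$\sqrt\pi(z\cdot\bar a+\bar z\cdot a)G$ and is dominated by $C|z|e^{-c|z|}$. By
Theorem \ref{known} (2), (3) and dominated convergence, its image under $\Pi_k$
tends in $L^2$ to the image of the limit under the Fock projection. That
projection fixes $(z\cdot\bar a)G$ and kills $(\bar z\cdot a)G$. This proves (2).

Finally, Theorem \ref{known} (4) gives
\[
 \|\hat f_x\hat u_xe_x\|\le4\pi k\,\|(f-f(x))(u-u(x))e_x\|_{L^2}+O(1),
\]
which is bounded by Theorem \ref{known} (2).
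\end{proof}

The next lemma says that $\hat f$ is equidistributed modulo a small period.

\begin{lem}\label{equi}
Let $f$ be real and smooth, with $df\ne0$ on a compact set $K$. There is a
constant $C$ with the following property. If $F:\R\to[0,1]$ is continuous, with
period $\tau$ and mean value $\bar F$, then
\[
 \bigl|\ip{F(\hat f)\dot e_v}{\dot e_v}-\bar F|v|^2\bigr|\le C\tau+o(1)
 \qquad(x\in K,\ v\in T_xX,\ |v|\le1).
\]
\end{lem}

\begin{proof}
Embed $X$ in a Euclidean space. Choose linear functions $u,u'$, with uniformly
bounded coefficients, such that $\nabla u(x)=v$ and $\{f,u'\}(x)=1$. Put
$\psi=\hat u_xe_x=\dot e_v+o(1)$. By Lemmas \ref{weyl} (2) and \ref{coh} (1),
\[
 \ip{[e^{\ii r\hat f},\hat u'_x]\psi}{\psi}=-r\ip{e^{\ii r\hat f}\psi}{\psi}+o(1).
\]
The left side has modulus at most $2\|\hat u'_x\psi\|\,\|\psi\|\le C$. Thus
$|\ip{e^{\ii r\hat f}\psi}{\psi}|\le C/|r|+o(1)$ for each $r\neq0$. If $F$ is a
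trigonometric polynomial with coefficients $F_m$, the error in the lemma is
therefore at most $C\tau\sum_{m\ne0}|F_m|/|m|+o(1)$. The sum is at most $2$ by
Parseval's identity. The general case follows by taking Fej\'er means.
\end{proof}

\subsection{The metric of an amoeba}

Let $s_1,\dots,s_N$ be an orthonormal basis of $\Hk$. Then $\pi_k(x)$ is the
point of the simplex $\Delta_k$ with coordinates
\[
 p_j=\frac{|s_j(x)|^2}{\sum_l|s_l(x)|^2}=|\ip{e_x}{s_j}|^2 .
\]
As in \cite{N1}, we give $\Delta_k$ the metric for which $\mu_k$ is a
Riemannian submersion from $\frac1k\omega_{\mathrm{FS}}$. In the coordinates
$\sqrt{p_j}$, this is $(\pi k)^{-1}$ times the metric of the unit sphere. The
amoeba $B_k$ carries the induced length distance. We write $d_k(x,y)$ for the
distance between $\pi_k(x)$ and $\pi_k(y)$ in $B_k$.

Write $\ip{e_x}{s_j}=\theta_j\sqrt{p_j}$ with $|\theta_j|=1$, where $\theta_j$
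is arbitrary if $p_j=0$. Define a quadratic form on $T_xX$ by
\[
 q_k(v)=\sum_j\bigl(\re\bar\theta_j\ip{\dot e_v}{s_j}\bigr)^2 .
\]
By \eqref{edot},
\begin{equation}\label{trace}
 q_k(v)+q_k(Jv)=g_k(v,v).
\end{equation}
The one-sided derivative of $\sqrt{p_j/\pi k}$ in the direction $v$ is
$\re\bar\theta_j\ip{\dot e_v}{s_j}$ if $p_j\ne0$. It is $|\ip{\dot e_v}{s_j}|$
if $p_j=0$. So for fixed $k$ and $x$,
\begin{equation}\label{local}
 \mathrm{dist}_{\Delta_k}\bigl(\pi_k(x),\pi_k(\exp_xv)\bigr)\ge q_k(v)^{1/2}-o(|v|)
 \qquad(v\to0).
\end{equation}
Moreover, for a smooth curve $\gamma$, the speed of $\pi_k\circ\gamma$ is
$q_k(\dot\gamma)^{1/2}$ almost everywhere. Indeed, a smooth function of one
variable has zero derivative almost everywhere on its zero set.

\begin{df}
A quadratic form $q$ on $TX$ is {\it admissible} if $q\ge0$ and
$q(v)+q(Jv)=|v|^2$ for all $v$.
\end{df}

Admissible forms make up a convex set, and they satisfy $q\le g$. For a
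subspace $H\subset T_xX$, let $q_H(v)$ be the squared length of the orthogonal
projection of $v$ to $H$. This form is admissible when $H$ is Lagrangian.

\section{Lagrangian fibrations and orthonormal bases}

\subsection{Statement of the main theorem}

\begin{df}
A {\it fibration} is a continuous surjection $\pi:X\to B$ onto a Hausdorff
space, with connected fibers. It is {\it Lagrangian} if there is an open subset
$B_0\subset B$, carrying a smooth structure, such that $X_0=\pi^{-1}(B_0)$ has
full measure and $X_0\to B_0$ is a smooth submersion with Lagrangian fibers.
\end{df}

A fibration defines the quotient pseudo-distance
\[
 d_\pi(x,y)=\inf\sum_{a=1}^r d(x_a,y_a).
\]
The infimum is over chains with $x_1=x$, $y_r=y$ and $\pi(y_a)=\pi(x_{a+1})$.
We regard $B$ as a metric space by means of $d_\pi$, identifying points at
distance zero. No points are identified if $\pi$ is Lipschitz for some distance
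on $B$. If $\pi$ is a Riemannian submersion, as in \cite{N1}, we recover the
Riemannian distance of $B$. Put
\[
 \delta_k=\sup_{x,y\in X}|d_k(x,y)-d_\pi(x,y)| .
\]
This is the distortion of the correspondence $\{(\pi_k(x),\pi(x))\}$. Hence
$d_{\mathrm{GH}}(B_k,B)\le\delta_k/2$. If $\delta_k\to0$, then $\pi_k$ also
converges to $\pi$ as a map between metric spaces, in the sense of
\cite[Section 6.1]{N1}.

\begin{thm}\label{main}
Let $\pi:X\to B$ be a Lagrangian fibration and let $x_0\in X$. There are
orthonormal bases of $H^0(X,L^k)$ with the following properties.
\begin{enumerate}
\item $\omega_k\to\omega$ in $C^\infty$.
\item $\delta_k\to0$. In particular $B_k\to B$ and $\pi_k\to\pi$ in the
Gromov-Hausdorff sense.
\item $q_k\to q_H$ uniformly on compact subsets of $X_0\setminus\{x_0\}$, where
$H$ is the orthogonal complement of the fibers.
\end{enumerate}
\end{thm}

Statement (1) is the theorem of Tian and Zelditch. Statement (3) says that the
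regular fibers become tangent to the torus orbits of the projective space. If
there is a singular fiber, we may place $x_0$ in it.

\begin{expl}
Let $X$ be a K3 surface with a Ricci-flat metric in the class $c_1(L)$. Let
$\pi:X\to S^2$ be a special Lagrangian fibration obtained by hyperK\"ahler
rotation of an elliptic fibration. Then Theorem \ref{main} applies, whatever the
types of the singular fibers.
\end{expl}

The next theorem identifies all the fibrations that can be approximated.

\begin{thm}\label{crit}
For a fibration $\pi:X\to B$, the following are equivalent.
\begin{enumerate}
\item[(a)] There are orthonormal bases with $\delta_k\to0$.
\item[(b)] There is a measurable admissible form $q$ such that every
$1$-Lipschitz function $\phi$ on $X$ that is constant on the fibers satisfies
$(d\phi)^2\le q$ almost everywhere.
\end{enumerate}
If $\pi$ is a Riemannian submersion, these conditions hold if and only if the
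fibers are coisotropic.
\end{thm}

Both theorems rest on the following one. Here $d_q$ is the length distance of
a form $q$.

\begin{thm}\label{flex}
Let $q$ be a continuous, positive definite, admissible form. Let $x_0\in X$ and
$\ep>0$. For every large $k$ there is an orthonormal basis of $\Hk$ such that
$|q_k-q|\le\ep g$ outside the $\ep$-ball around $x_0$, and $|d_k-d_q|\le\ep$ on
$X\times X$.
\end{thm}

\subsection{Construction of the bases}

\begin{prop}\label{key}
Let $q$ be a continuous admissible form, $D\subset X$ a non-empty open set, and
$0<\ep<1$. For every large $k$ there is an orthonormal basis of $\Hk$ such that
$\pi_k$ is injective and $q_k\ge q-4\ep g$ on $K=X\setminus D$.
\end{prop}

The proof has five steps.

\paragraph{Step 1. Local real polarizations.}
Take a Morse function and move its finitely many critical points into $D$ by a
diffeomorphism. We obtain a smooth function $f$ with $df\ne0$ on $K$.

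By a {\it system} on an open set $O$ we mean real smooth functions
$u_1,\dots,u_n$ on $X$ such that
\begin{itemize}
\item $du_1,\dots,du_n$ are linearly independent on $\overline O$, and
\item on $O$ we have $\{u_i,u_j\}=0$, and each $\{f,u_i\}$ is identically $0$
or identically $1$.
\end{itemize}
The gradients of a system span a Lagrangian distribution on $O$.

Every Lagrangian subspace $H\subset T_xX$ with $x\in K$ comes from a system
near $x$. Indeed, by Darboux's theorem there are symplectic coordinates near
$x$ one of which is $f$. The linear functions of these coordinates have
constant brackets. Those whose gradient at $x$ lies in $H$ form a commutative
space of dimension $n$, on which $\{f,\cdot\}$ is a linear functional. Choose a
basis on which this functional takes values in $\{0,1\}$, and cut off.

The form $q-g/2$ changes sign under $J$. So $q$ is diagonal at $x$ in an
orthonormal basis $v_1,Jv_1,\dots,v_n,Jv_n$, with $q(v_i)=t_i$ and
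$q(Jv_i)=1-t_i$. For each $i$ independently, pick $v_i$ or $Jv_i$ with
probabilities $t_i$ and $1-t_i$, and let $H$ be the span of the chosen vectors.
Then $H$ is Lagrangian, and $q$ is the expectation of $q_H$.

Approximate the weights by rational numbers and use the compactness of $K$. We
obtain an integer $M$ and finitely many open sets $O$ covering $K$. Each $O$
carries $M$ systems, not necessarily distinct, whose distributions satisfy
\begin{equation}\label{average}
 \frac1M\sum_{\nu=1}^Mq_{H_\nu}\ge q-\ep g\quad\text{on }O.
\end{equation}

\paragraph{Step 2. Cells.}
We use shifted grids, as in dimension theory (cf.\ \cite{Os}). Embed $X$ in
$\R^\ell$ and take an integer $M'\ge\ell/\ep$. For $\mu=1,\dots,M'$, consider the
cubical grid with vertices $r\bigl(\Z^\ell+\frac\mu{M'}(1,\dots,1)\bigr)$.

A {\it cell} is the intersection with $X$ of an open cube of one of these grids
that meets $K$. Its {\it core} consists of its points at distance at least
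$r/3M'$ from the boundary of the cube. Take $r$ so small that the closure of
each cell lies in some $O$, and fix such an $O$ for each cell. Each coordinate
of a point is within less than $r/3M'$ of a wall for at most one $\mu$. So each
$x\in K$ lies in a core for at least $M'-\ell$ values of $\mu$.

A {\it sector} $\sigma$ consists of an index $\mu$, a cell of the $\mu$-th grid,
and an index $\nu\in\{1,\dots,M\}$. Its {\it color} is $c(\sigma)=(\mu,\nu)$.
There are $\Lambda=MM'$ colors, and distinct sectors of one color have disjoint
cells. Let $u^\sigma_1,\dots,u^\sigma_n$ be the $\nu$-th system on the cell, and
$H_\sigma$ its distribution. Let $\chi_\sigma:X\to[0,1]$ be continuous,
supported in the cell, and equal to $1$ on the core.

Let $S(x)$ be the set of sectors whose core contains $x$. It has at most
$\Lambda$ elements. By \eqref{average},
\begin{equation}\label{mix}
 \frac1\Lambda\sum_{\sigma\in S(x)}q_{H_\sigma}\ge q-2\ep g\qquad(x\in K).
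\end{equation}
From now on, constants $C$ depend only on the data chosen so far.

\paragraph{Step 3. An orthogonal decomposition.}
Let $m$ be a large integer and $t=1/m$. Divide the unit circle into $\Lambda$
equal arcs, one for each color $c$. Choose continuous functions $\alpha_c$ with
values in $[0,1]$, supported in the interiors of these arcs, each of mean value
at least $(1-t)/\Lambda$. In the same way, using $m^2$ equal arcs, choose
$\beta_1,\dots,\beta_{m^2}$, each of mean value at least $(1-t)/m^2$. We take
the $\beta_j$ to be rotations of one another. Put
\[
 W=\exp(2\pi\ii\,\hat f/t),\qquad V_{\sigma,i}=\exp(\ii\,t\,\hat u^\sigma_i).
\]

Let $\mathcal Q$ be the $C^*$-algebra of bounded sequences of operators on the
spaces $\Hk$, modulo the sequences that are $o(1)$. In $\mathcal Q$ the map $T$
is a $*$-homomorphism on $C(X)$. By Lemma \ref{weyl} (1), its image commutes
with $W$ and all $V_{\sigma,i}$.

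On the cell of $\sigma$ we have $e^{-2\pi\ii\{f,u_i^\sigma\}}=1$ and
$\{u^\sigma_i,u^\sigma_j\}=0$. So by Lemma \ref{weyl} (3), the unitaries
$W,V_{\sigma,1},\dots,V_{\sigma,n}$ commute in $\mathcal Q$ after multiplication
by $T(\chi)$, for any $\chi$ supported in that cell. The same is then true of
continuous functions of these unitaries. Hence the order of the factors in
\[
 a_{\sigma,\mathbf j}=T(\chi_\sigma)\,\alpha_{c(\sigma)}(W)
 \prod_{i=1}^n\beta_{j_i}(V_{\sigma,i})\in\mathcal Q,
 \qquad \mathbf j\in\{1,\dots,m^2\}^n,
\]
is immaterial. Taking square roots of the factors shows that
$0\le a_{\sigma,\mathbf j}\le1$.

These finitely many elements have pairwise product zero. For different colors
this follows from the factors $\alpha_c$. For different sectors of one color it
follows from the factors $\chi_\sigma$. Within one sector it follows from the
factors $\beta_j$.

Represent $a_{\sigma,\mathbf j}$ by operators $0\le A_{\sigma,\mathbf j}\le1$.
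Let $P'_{\sigma,\mathbf j}$ be the spectral projection of $A_{\sigma,\mathbf j}$
for $[\eta,1]$, where $\eta=t/m^{2n}$. Then $P'_{\sigma,\mathbf j}$ is the
product of $A_{\sigma,\mathbf j}$ and a function of $A_{\sigma,\mathbf j}$ of
norm at most $1/\eta$. So the product of two distinct $P'$ is $o(1)$.

Enumerate them as $P'_1,P'_2,\dots$. The Hermitian operator $\sum_l lP'_l$ has
spectrum within $o(1)$ of the integers. Its spectral projections near
$l=1,2,\dots$ are mutually orthogonal and equal to $P'_l+o(1)$. We thus have
mutually orthogonal projections $P_{\sigma,\mathbf j}$ on $\Hk$ whose classes in
$\mathcal Q$ satisfy
\begin{equation}\label{proj}
 P_{\sigma,\mathbf j}\in a_{\sigma,\mathbf j}\mathcal Q,\qquad
 P_{\sigma,\mathbf j}\ge a_{\sigma,\mathbf j}-\eta .
\end{equation}
Let $(s_j)$ be any orthonormal basis in which all these projections are
diagonal. Put $P_\sigma=\sum_{\mathbf j}P_{\sigma,\mathbf j}$.

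\paragraph{Step 4. The estimate of $q_k$.}

\begin{lem}\label{sector}
Let $x\in K$, $\sigma\in S(x)$, and $w\in H_\sigma(x)$ with $|w|\le1$.
\begin{enumerate}
\item $\|P_\sigma\dot e_w\|^2\ge|w|^2/\Lambda-C\sqrt t-o(1)$.
\item There is a real linear combination $R_w$ of the $P_{\sigma,\mathbf j}$ with
$\|P_\sigma\dot e_w-R_we_x\|\le Ct+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop $\sigma$ from $u_i^\sigma$ and $V_{\sigma,i}$.

(1) Let $\beta=\sum_j\beta_j$. By \eqref{proj}, in $\mathcal Q$ we have
\[
 P_\sigma\ge\alpha_{c(\sigma)}(W)\prod_i\beta(V_i)\,T(\chi_\sigma)-t .
\]
By Lemma \ref{coh} (1), $T(\chi_\sigma)\dot e_w=\dot e_w+o(1)$. The function
$s\mapsto1-\beta(e^{\ii ts})$ has period $2\pi t$ and mean value at most $t$. So
Lemma \ref{equi}, applied to $u_i$, gives
\[
 \|(1-\beta(V_i))\dot e_w\|^2\le\ip{(1-\beta(V_i))\dot e_w}{\dot e_w}\le Ct+o(1).
\]
The function $s\mapsto\alpha_c(e^{2\pi\ii s/t})$ has period $t$. So the same
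lemma, applied to $f$, gives
$\ip{\alpha_c(W)\dot e_w}{\dot e_w}\ge|w|^2/\Lambda-Ct-o(1)$. These estimates
together prove (1).

(2) By linearity it suffices to treat $w=\nabla u_i(x)$. We have
$|s-t^{-1}\sin ts|\le ts^2$ for real $s$. Hence Lemma \ref{coh} (2), (3) give
\[
 \|\dot e_w-t^{-1}\sin(t\hat u_{i,x})e_x\|\le Ct+o(1).
\]
Choose a continuous map $\Psi$ of the circle to itself that takes a constant
value $\zeta_j$ on the support of each $\beta_j$, and that satisfies
$|\Psi(z)-z|\le2\pi t^2$. By \eqref{proj}, in $\mathcal Q$ we have
\[
 P_{\sigma,\mathbf j}\Psi(V_i)=\zeta_{j_i}P_{\sigma,\mathbf j},\qquad
 P_{\sigma,\mathbf j}\Psi(V_i)^*=\bar\zeta_{j_i}P_{\sigma,\mathbf j}.
\]
Now $e^{\ii t\hat u_{i,x}}=\zeta V_i$ for a number $\zeta$ of modulus one, and
$\|\Psi(V_i)-V_i\|\le2\pi t^2$. Therefore
\[
 \Bigl\|t^{-1}P_\sigma\sin(t\hat u_{i,x})
 -\sum_{\mathbf j}t^{-1}\im(\zeta\zeta_{j_i})P_{\sigma,\mathbf j}\Bigr\|
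 \le2\pi t+o(1).
\]
We take the sum as $R_w$.
\end{proof}

Let $v\in T_xX$ be a unit vector, with $x\in K$, and let $\sigma\in S(x)$. Write
$v=w+Jw'$ with $w,w'\in H_\sigma(x)$, so that $|w|^2=q_{H_\sigma}(v)$. By
\eqref{edot} and Lemma \ref{sector} (2), the vector $P_\sigma\dot e_v$ is within
$Ct+o(1)$ of $(R_w-\ii R_{w'})e_x$.

The operators $R_w$ and $R_{w'}$ are real and diagonal. So $R_{w'}$ contributes
nothing to the real parts in the definition of $q_k$, and
\begin{align*}
 \sum_{j:\,P_\sigma s_j=s_j}\bigl(\re\bar\theta_j\ip{\dot e_v}{s_j}\bigr)^2
 &\ge\|R_we_x\|^2-Ct-o(1)\\
 &\ge\Lambda^{-1}q_{H_\sigma}(v)-C\sqrt t-o(1).
\end{align*}
Different sectors involve different basis vectors. Summing over $S(x)$ and
using \eqref{mix}, we get
\[
 q_k(v)\ge q(v)-2\ep-C\Lambda\sqrt t-o(1).
\]
Fix $t$ with $C\Lambda\sqrt t\le\ep$. Then $q_k\ge q-4\ep g$ on $K$ for large $k$.

\paragraph{Step 5. Injectivity.}
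We may replace $(s_j)$ by $(Us_j)$ for any unitary $U$ with $\|U-1\|\le1/k$.
Indeed, conjugating the projections by $U$ does not change their classes in
$\mathcal Q$. So it is enough to show that $\pi_k$ is injective for almost every
unitary $U$. This is a dimension count of the kind used in phase retrieval
\cite{BCE}.

Let $k$ be so large that $\iota_k$ is an embedding and $N=\dim\Hk>4n+3$. For
$x\ne y$, the operator $e_xe_x^*-e_ye_y^*$ is traceless of rank two. So it is a
positive multiple of $aa^*-bb^*$ for an orthonormal pair $(a,b)$, which can be
chosen locally smoothly in $(x,y)$. The basis $(Us_j)$ gives
$\pi_k(x)=\pi_k(y)$ exactly when $(U^*a,U^*b)$ lies in the set
\[
 \Sigma=\{(a',b')\text{ orthonormal}\ :\
 |\ip{a'}{s_j}|=|\ip{b'}{s_j}|\text{ for all }j\}.
\]
This set is semi-algebraic of dimension at most $3N-1$. The manifold of
orthonormal pairs has dimension $4N-4$, and $(x,y,U)\mapsto(U^*a,U^*b)$ is a
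submersion to it. So the bad triples $(x,y,U)$ lie in a countable union of
submanifolds of codimension at least $N-3>4n$. Their projection to the unitary
group has measure zero. This proves Proposition \ref{key}.\qed

\subsection{Proof of Theorem \ref{flex}}

Let $0<\eta<1$. Apply Proposition \ref{key} with $D$ the $\eta$-ball around
$x_0$, and with a sufficiently small constant in place of $\ep$. By
\eqref{trace} and $g_k\to g$, the lower bound for $q_k$ gives an upper bound as
well. Since $q$ is positive definite, for large $k$ we obtain
\[
 (1-\eta)^2q\le q_k\le(1+\eta)^2q\ \text{ on }K,\qquad q_k\le4g\ \text{ on }X.
\]

Given a piecewise smooth curve from $x$ to $y$, replace the part between its
first and last points in $\overline D$ by two geodesic segments through $x_0$.
This shows that
\[
 d_k(x,y)\le(1+\eta)d_q(x,y)+4\eta .
\]

Conversely, let $\Gamma$ be a curve in $B_k$ from $\pi_k(x)$ to $\pi_k(y)$,
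parameterized by arc length. Since $\pi_k$ is a homeomorphism onto $B_k$, the
curve $\gamma=\pi_k^{-1}\circ\Gamma$ is continuous. By \eqref{local}, whenever
$\gamma(s)\in K$ we have
\[
 \limsup_{s'\to s}\frac{d_q(\gamma(s),\gamma(s'))}{|s-s'|}\le\frac1{1-\eta}.
\]
A continuous curve satisfying this at every point of an interval is
$(1-\eta)^{-1}$-Lipschitz there. Apply this before the first and after the last
visit of $\gamma$ to $\overline D$. We get
\[
 d_q(x,y)\le(1-\eta)^{-1}d_k(x,y)+2\eta .
\]
The theorem follows by taking $\eta$ small.\qed

\subsection{Proofs of Theorems \ref{main} and \ref{crit}}

\subsubsection*{Proof of Theorem \ref{crit}, (b) implies (a).}
Fix a small $\ep>0$. By Theorem \ref{flex} and a diagonal argument, it suffices
to find a continuous, positive definite, admissible form $q'$ with
$|d_{q'}-d_\pi|\le C\ep$, where $C$ depends only on $X$.

Take a finite $\ep$-dense set $\{x_i\}\subset X$. For each pair $x_i,x_j$, choose
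a chain that realizes $d_\pi(x_i,x_j)$ up to $\ep$. Let $R\ge1$ bound the total
number of jumps in these chains. Let $F_1,\dots,F_r$ be the distinct fibers in
which the jumps occur, and let $E_s\subset F_s$ be the finite set of their
endpoints.

Choose $1$-Lipschitz functions $\psi_i:\R\to\R$ that are within $\ep$ of the
identity and locally constant near the finitely many values $d_\pi(x_i,F_s)$.
Put $\phi_i=\psi_i(d_\pi(x_i,\cdot))$. These functions are $1$-Lipschitz and
constant on fibers, so $(d\phi_i)^2\le q$ almost everywhere. They are also
constant on a neighborhood of each $F_s$.

Next we regularize. Fix finitely many holomorphic charts and a subordinate
partition of unity. Convolve at scale $\rho$ in each chart and sum with the
partition of unity. This gives smooth $\phi_i^\rho$, $q^\rho$ and $g^\rho$. As
$\rho\to0$, we have $\phi^\rho_i\to\phi_i$ and $g^\rho\to g$ uniformly. Since $J$
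is constant in each chart, $q^\rho(v)+q^\rho(Jv)=g^\rho(v,v)$. The terms of
$d\phi_i^\rho$ containing derivatives of the partition of unity tend to zero
uniformly. So Jensen's inequality gives
$(d\phi_i^\rho)^2\le q^\rho+\ep_\rho g$, with $\ep_\rho\to0$.

Fix $0<\eta<\ep$ and put
\[
 q''=(1-\eta)q^\rho+\tfrac12\bigl(g-(1-\eta)g^\rho\bigr).
\]
For small $\rho$ this form is admissible and positive definite, and
\begin{equation}\label{calib}
 (1-\eta)(d\phi_i^\rho)^2\le q'',\qquad|\phi_i^\rho-\phi_i|\le\ep .
\end{equation}
Moreover, the fibers $F_s$ have disjoint connected open neighborhoods $O_s$ on
which all $\phi_i^\rho$ are constant.

Now we collapse the sets $E_s$. Choose a smooth embedded arc
$\gamma_s\subset O_s$ through $E_s$. Let $\xi$ be a vector field with $|\xi|<1$
that is tangent to the arcs. The form
\[
 q_\xi(v)=\tfrac12\bigl(|v|^2+g(v,J\xi)^2-g(v,\xi)^2\bigr)
\]
is admissible and positive definite. On a unit tangent vector of an arc it
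equals $\frac12(1-|\xi|^2)$. Taking $|\xi|$ close to $1$ along the arcs, we make
the $q_\xi$-length of each arc at most $\ep/R$.

Put $q'=(1-\chi)q''+\chi q_\xi$, where $\chi$ is a cutoff function supported in
$\bigcup O_s$ and equal to $1$ on the arcs. Then \eqref{calib} still holds for
$q'$, because $d\phi_i^\rho=0$ wherever we changed the form.

Follow the chosen chains, replacing each jump by a part of an arc. Since
$q'\le g$, this gives $d_{q'}(x_i,x_j)\le d_\pi(x_i,x_j)+2\ep$. On the other hand,
\eqref{calib} gives
\[
 d_{q'}(x_i,x_j)\ge\sqrt{1-\eta}\,|\phi_i^\rho(x_j)-\phi_i^\rho(x_i)|
 \ge\sqrt{1-\eta}\,\bigl(d_\pi(x_i,x_j)-4\ep\bigr).
\]
Both $d_{q'}$ and $d_\pi$ are at most $d$, and $\{x_i\}$ is $\ep$-dense. Hence
$|d_{q'}-d_\pi|\le C\ep$ everywhere.\qed

\subsubsection*{Proof of Theorem \ref{crit}, (a) implies (b).}
By \eqref{trace}, a subsequence of $q_k$ converges weak-$*$ in $L^\infty$ to an
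admissible form $q$. Let $\phi$ be $1$-Lipschitz and constant on fibers. Then
$|\phi(x)-\phi(y)|\le d_\pi(x,y)\le d_k(x,y)+\delta_k$.

In a coordinate chart, take a small ball $A$, a constant vector $v$ and a small
$s>0$. Estimate $d_k(x,x+sv)$ by the length of the image of the straight
segment, apply the Cauchy-Schwarz inequality, and let $k\to\infty$. We obtain
\[
 \int_A\Bigl|\frac{\phi(x+sv)-\phi(x)}{s}\Bigr|^2dx
 \le\frac1s\int_0^s\!\!\int_A q_{x+rv}(v)\,dx\,dr .
\]
Letting $s\to0$ gives $\int_Ad\phi(v)^2\le\int_Aq(v)$. As $A$ and $v$ are
arbitrary, $(d\phi)^2\le q$ almost everywhere.\qed

\subsubsection*{Proof of the last assertion of Theorem \ref{crit}.}
Let $H$ be the horizontal distribution. The fibers are coisotropic exactly when
$JH\perp H$. In that case $q(v)=\frac12(|v|^2+q_H(v)-q_H(Jv))$ is admissible and
$q\ge q_H$. A $1$-Lipschitz function that is constant on fibers has horizontal
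gradient of length at most $1$ wherever it is differentiable. So (b) holds.

Conversely, assume (b). Apply it to the pull-backs of a countable $C^1$-dense
set of smooth $1$-Lipschitz functions on $B$. This gives $q_H\le q$ almost
everywhere. At such a point, every horizontal unit vector $v$ satisfies
\[
 1+q_H(Jv)\le q(v)+q(Jv)=1 .
\]
So $JH\perp H$ almost everywhere, and hence everywhere by continuity.\qed

\subsubsection*{Proof of Theorem \ref{main}.}
As in the last proof, condition (b) holds with $q=q_H$ on $X_0$. This gives (2).
To obtain (3) as well, we adjust the construction of $q'$.

Fix a compact set $K_0\subset X_0$, and enlarge it to contain those $F_s$ that
lie in $X_0$. For the other fibers $F_s$, take $O_s$ disjoint from $K_0$. For
$F_s\subset X_0$, choose a smooth curve $\gamma_s$ through $E_s$ inside $F_s$,
and do not modify $q''$ near it.

Since $q_H$ is continuous on $X_0$, we have $|q''-q_H|\le\eta g$ on $K_0$ for
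small $\rho$. As $q_H$ vanishes along the fibers, these curves have $q''$-length
at most $\ep/R$ if $\eta$ is chosen small. The rest of the argument is
unchanged, and now $|q'-q_H|\le\ep g$ on $K_0$. Apply Theorem \ref{flex}, and
then a diagonal argument in which $\ep\to0$ and $K_0$ exhausts $X_0$.\qed

\section{The rate of convergence for theta functions}

\subsection{Statement of the result}

We return to the setting of \cite[Section 6]{N1}. Let
$X=\mathbb C^n/(\Omega\Z^n+\Z^n)$, with its principal polarization and the flat
metric given by $(\im\Omega)^{-1}$. The fibration is
$\pi(\Omega x+y)=y\in\R^n/\Z^n$. Write $e(s)=\exp(2\pi\ii s)$. Up to a common
factor, the basis of $H^0(X,L^k)$ is
\[
 s_b(z)=\sum_{l\in\Z^n}e\Bigl(\frac1{2k}\xt l\Omega l+\xt l(z-b)\Bigr),
 \qquad b\in\tfrac1k\Z^n/\Z^n .
\]
Put $\tau=-\Omega^{-1}$ and $Q=\im\tau$. The metric of a fiber is
$\bar\Omega(\im\Omega)^{-1}\Omega=Q^{-1}$, and the metric of the base is its dual
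$Q$. In this section $|y|^2=\xt yQy$ and $|l|_*^2=\xt lQ^{-1}l$. Let $\lambda$ and
$\lambda_*$ be the minima of these two norms on $\Z^n\setminus\{0\}$.

\begin{thm}\label{theta}
Let $\kappa=\min(\pi\lambda^2/4,\pi\lambda_*^2/2)$. There is a constant $C$ such
that, for large $k$,
\[
 k^{-C}e^{-\kappa k}\le\delta_k\le k^Ce^{-\kappa k}.
\]
In particular $d_{\mathrm{GH}}(B_k,\R^n/\Z^n)\le k^Ce^{-\kappa k}$.
\end{thm}

\subsection{Proof of Theorem \ref{theta}}

Put $\alpha_k=e^{-\pi k\lambda^2/4}$, $\beta_k=e^{-\pi k\lambda_*^2/2}$ and
$\ep_k=\alpha_k+\beta_k$. We write $O^*(a)$ for a quantity bounded by $k^Ca$ for
large $k$.

By Poisson summation, up to a non-zero factor independent of $b$, the value
$s_b(\Omega x+y)$ equals
\begin{equation}\label{Zb}
 Z_b=\sum_{c\in b+\Z^n}G_c(y)\,e^{\ii\varphi_c},\qquad
 G_c(y)=e^{-\pi k|y-c|^2},
\end{equation}
where $\varphi_c=\pi k\,\xt(y-c)(\re\tau)(y-c)+2\pi k\,\xt xc$. We compare
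$(Z_b)$ with the vector $G=(G_c)\in\ell^2(\frac1k\Z^n)$. Poisson summation also
gives
\begin{equation}\label{Theta}
 \Theta(y):=\|G\|^2=C_Q\,k^{n/2}\sum_{l\in\Z^n}
 e^{-\pi k|l|_*^2/2}\cos(2\pi k\,\xt ly),
\end{equation}
with a constant $C_Q>0$. For a unit vector $v$, put
\[
 V(y,v)=1+\frac1{4\pi k}\partial_v^2\log\Theta(y)=1+O^*(\beta_k).
\]

\begin{lem}\label{model}
Fix $A>0$. Given $y_0\in\R^n$, choose for each $b$ a lift $c(b)\in b+\Z^n$
nearest to $y_0$. Let $z=\Omega x+y$ with $|y-y_0|\le A/k$, and let $|v|=1$. The
following hold uniformly.
\begin{enumerate}
\item The speed of $\pi_k$ at $z$ in the direction $(\dot x,\dot y)=(\dot x,sv)$
is at most
\[
 |s|\,V(y,v)^{1/2}+O^*(\alpha_k)(|\dot x|_*+|s|).
\]
\item Under the probability measure $(p_b)=\pi_k(z)$, the function $\xt vQc(b)$
has mean $\xt vQy+O^*(\ep_k)$ and variance $(4\pi k)^{-1}+O^*(\ep_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
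Two distinct lifts of $b$ are at distance at least $\lambda$. So every lift that
was not chosen satisfies $|y-c|\ge\lambda/2-A/k$. Hence
\[
 \sum_{c\text{ not chosen}}(1+|y-c|)^2G_c(y)=O^*(\alpha_k).
\]
Place the vector $(Z_be^{-\ii\varphi_{c(b)}})_b$ in $\ell^2(\frac1k\Z^n)$ by
$b\mapsto c(b)$. By \eqref{Zb}, it differs from $G$ by $O^*(\alpha_k)$, together
with its first derivatives. Since $\Theta$ is of order $k^{n/2}$, the same holds
after both vectors are normalized.

Consider the probability measure $G_c^2/\Theta$ on $\frac1k\Z^n$. We have
$\partial_v\log G_c=2\pi k\,\xt vQ(c-y)$. Differentiating $\log\Theta$ twice shows
that $\xt vQc$ has mean $\xt vQy+(4\pi k)^{-1}\partial_v\log\Theta$ and variance
$V/4\pi k$. It also follows that $\|\partial_v(G/\|G\|)\|^2=\pi kV$. Taking
moduli of the coordinates does not increase speeds, so we obtain (1). The
formulas for the mean and variance, together with \eqref{Theta} and the tail
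estimate above, give (2).
\end{proof}

\subsubsection*{The upper bound.}
Join two points of $X$ by a straight segment of bounded length whose projection
is a shortest geodesic of the base. Lemma \ref{model} (1) gives
$d_k\le d_\pi+O^*(\ep_k)$.

For the opposite inequality, note that the gradient of $p\mapsto\sum p_ba_b$ on
$\Delta_k$ has squared length $4\pi k$ times the variance of $(a_b)$. In
particular the functions $\sum p_be(b_i)$, where $b_i$ is the $i$-th coordinate
of $b$, are $C\sqrt k$-Lipschitz. By Lemma \ref{model} (2) with $y_0=y$ and
Taylor's formula, their values at $\pi_k(z)$ are $e(y_i)+O(1/k)$. So there is a
constant $A$ such that
\begin{equation}\label{window}
 d_k(z,z')\le k^{-2}\quad\Longrightarrow\quad d_\pi(z,z')\le A/k .
\end{equation}

Let $\Gamma$ be a curve in $B_k$ from $\pi_k(z)$ to $\pi_k(z')$, of length at
most $d_k(z,z')+\ep_k$. Cut it into $O(k^2)$ pieces of length at most $k^{-2}$.
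Choose preimages $z=z_0,z_1,\dots,z_r=z'$ of the division points.

Consider the piece from $\pi_k(z_a)$ to $\pi_k(z_{a+1})$, and let $y_0$ be a lift
of $\pi(z_a)$. By \eqref{window}, Lemma \ref{model} applies to every preimage of
every point of this piece. Let $v$ be a unit vector pointing from $y_0$ to the
nearby lift of $\pi(z_{a+1})$. By Lemma \ref{model} (2), the function
$\sum p_b\,\xt vQc(b)$ has gradient of length $1+O^*(\ep_k)$ along the piece. Its
increment over the piece is $d_\pi(z_a,z_{a+1})+O^*(\ep_k)$. So
$d_\pi(z_a,z_{a+1})$ is at most the length of the piece plus $O^*(\ep_k)$.
Summing over the pieces gives $d_\pi\le d_k+O^*(\ep_k)$.

\subsubsection*{The lower bound.}
Let $m\in\Z^n$ have length $\lambda$, and take $y=m/2$. The points $c=0$ and
$c=m$ are at distance $\lambda/2$ from $y$. By the parallelogram law, every other
$c\in\Z^n$ satisfies $|y-c|^2\ge3\lambda^2/4$. Since
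$\varphi_m-\varphi_0=2\pi k\,\xt xm$, formula \eqref{Zb} gives
\[
 |Z_0|=\alpha_k\bigl(2|\cos(\pi k\,\xt xm)|+o(1)\bigr).
\]
Also $\sum_b|Z_b|^2=(1+o(1))\Theta(y)$. So the coordinate $\sqrt{p_0}$ varies by
at least $k^{-C}\alpha_k$ along the fiber over $y$. As $d_\pi$ vanishes on this
fiber, $\delta_k\ge k^{-C}\alpha_k$. This proves the lower bound when
$\lambda^2/4\le\lambda_*^2/2$.

Suppose now that $\lambda_*^2/2<\lambda^2/4$. Choose a unit vector $v$ with
$\xt lv\ne0$ for some $l\in\Z^n$ with $|l|_*=\lambda_*$. Take $a>0$ small. For
$0\le s\le a/k$, formula \eqref{Theta} gives
\[
 V(sv,v)=1-\pi k\beta_k\Bigl(\sum_{|l|_*=\lambda_*}(\xt lv)^2
 \cos(2\pi ks\,\xt lv)+o(1)\Bigr)\le1-c_1k\beta_k
\]
with $c_1>0$. The points $0$ and $av/k$ of $X$ are at $d_\pi$-distance $a/k$. By
Lemma \ref{model} (1), their $d_k$-distance is at most
\[
 a/k-\tfrac12ac_1\beta_k+O^*(\alpha_k).
\]
Since $\alpha_k/\beta_k$ is exponentially small, $\delta_k\ge\frac14ac_1\beta_k$
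for large $k$.\qed

\end{document}
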